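# Submultiplicative spectra characterize regular $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all representations of all subgroups of a finite group $G$ have submultiplicative spectrum if and only if $G$ is nilpotent with regular Sylow subgroups. In that case the eigenvalues of $x$, $y$ and $xy$ can even be matched multiplicatively, with multiplicities. This extends the work of Grunenfelder, Košir, Omladič and Radjavi from metabelian $p$-groups to all finite groups. It also corrects their characterization, since V-regularity is sufficient but not necessary. We answer the three questions left open in their paper, the last by counterexamples for all large primes.

## 1. Introduction

Representations are finite-dimensional and complex. For finite groups, any algebraically closed field of characteristic zero gives the same theory. Write $\sigma(A)$ for the set of eigenvalues of a matrix $A$.

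A matrix group has **property $(s)$** if $\sigma(AB)\subseteq\sigma(A)\sigma(B)$ for all its elements $A,B$. A finite group $G$ has

- **property $(\tilde s)$** if the image of every irreducible representation of $G$ has $(s)$;
- **property $(\hat s)$** if every subgroup of $G$ has $(\tilde s)$.

For a fixed prime $p$, let $\mho_k(H)$ be the subgroup generated by the $p^k$-th powers in a group $H$. A finite $p$-group is **regular** if
$$(xy)^p\in x^py^p\,\mho_1(\langle x,y\rangle')\quad\text{for all }x,y.$$
It is **V-regular** if all its finite direct powers are regular. Regularity passes to sections, that is, to quotients of subgroups. The wreath product $C_p\wr C_p$ is irregular.

### Previous results

Property $(s)$ was introduced by Lambrou, Longstaff and Radjavi [LLR], and property $(\hat s)$ by Kramar [K]. See [MMY] for a recent account. The strongest results on $(\hat s)$ known to me are those of Grunenfelder, Košir, Omladič and Radjavi [GKOR]. In the numbering of the arXiv version, they state the following.

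- A $p$-group with $(\hat s)$ is regular, and even V-regular (Theorem 3.3).
- Groups of exponent $p$, and more generally $p$-abelian $p$-groups, have $(\hat s)$ (Theorem 5.1 and Corollary 5.2).
- A metabelian $p$-group, or a $3$-group, has $(\hat s)$ if and only if it is V-regular (the main result, Theorem 6.7 and Corollary 6.8).

They leave three questions open.

1. Does every V-regular $p$-group have $(\hat s)$?
2. Are $(\tilde s)$ and $(\hat s)$ equivalent for $p$-groups?
3. Is the direct product of two V-regular $p$-groups V-regular? For this question they refer to Groves [G]; see also Weichsel [W].

I know of no earlier answer to any of these.

### New results

Call a pair $(A,B)$ of invertible $n\times n$ matrices **matched** if the eigenvalues of $A$ and $B$, with multiplicities, can be listed as $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$ so that those of $AB$ are $\alpha_1\beta_1,\dots,\alpha_n\beta_n$.

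**Theorem A.** *For a finite group $G$ the following are equivalent.*

1. *$G$ has property $(\hat s)$.*
2. *$G$ is nilpotent and its Sylow subgroups are regular.*
3. *For every $H\le G$, every representation $\rho$ of $H$ and all $x,y\in H$, the pair $(\rho(x),\rho(y))$ is matched.*

In particular, Question 1 has a positive answer. Theorem A disagrees with the necessity of V-regularity asserted in [GKOR]. That assertion is false.

**Theorem B.** *For every odd prime $p$, the metacyclic group*
$$W=\langle a,b\mid a^{p^p}=b^{p^{p-1}}=1,\ b^{-1}ab=a^{1+p}\rangle$$
*has $(\hat s)$ but is not V-regular. The direct product of $p$ copies of $W$ has $(\tilde s)$ but not $(\hat s)$.*

Section 4 locates the error in [GKOR]. Theorem B also answers Question 2 negatively. The next result shows how far apart the two properties are.

**Theorem C.** *For odd $p$, every finite $p$-group is a section of a finite $p$-group with $(\tilde s)$. For $2$-groups, both $(\tilde s)$ and $(\hat s)$ are equivalent to commutativity.*

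Question 3 also has a negative answer.

**Theorem D.** *For every sufficiently large prime $p$ there are V-regular $p$-groups $G_1,G_2$ such that $G_1\times G_2$ is irregular, and so does not have $(\hat s)$.*

## 2. Spectra in regular groups

We use the following facts about a regular $p$-group $G$. They are due to P. Hall; see [Hu, III.10.5–10.8].

**(R1)** The elements of order dividing $p^k$ form a subgroup. Every element of $\mho_k(G)$ is a $p^k$-th power.

**(R2)** For $i,j\ge0$, we have $[x^{p^i},y^{p^j}]=1$ if and only if $[x,y]^{p^{i+j}}=1$.

**(R3)** $(xy)^{p^k}\in x^{p^k}y^{p^k}\mho_k(G')$.

The key step determines the characteristic polynomial of every element outside one proper subgroup.

**Proposition 2.1.** *Let $G\le GL_n(\mathbb C)$ be a nonabelian irreducible regular $p$-group with centre $Z$. Let $q=p^k$ be the exponent of $G/Z$. Then:*

1. *There is a homomorphism $\lambda:G\to\mathbb C^\times$ with $g^q=\lambda(g)I$ for all $g\in G$.*
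2. *The number $q$ divides $n$, and there is a proper subgroup $M<G$ such that every $g\notin M$ has characteristic polynomial $(t^q-\lambda(g))^{n/q}$.*

*Proof.* By Schur's lemma $Z$ consists of scalars, so $g^q=\lambda(g)I$ for some function $\lambda$. For all $g,h$ we have $[g^q,h]=1$, and hence $[g,h]^q=1$ by (R2). By (R1), $\mho_k(G')=1$. Now (R3) shows that $\lambda$ is a homomorphism.

Since $G$ is nonabelian, $k\ge1$. The normal subgroup $\mho_{k-1}(G)Z/Z$ of $G/Z$ is nontrivial, so it meets the centre of $G/Z$ nontrivially. Hence there is
$$w\in\mho_{k-1}(G)\setminus Z\quad\text{with}\quad [G,w]\le Z.$$
By (R1), $w=u^{p^{k-1}}$ for some $u\in G$. Put $M=C_G(w)$, a proper subgroup.

Let $g\notin M$ and $0\le i<k$. The commutator $[g,u^{p^{k-1}}]$ is nontrivial in $G$ and trivial in $G/Z$. Apply (R2) in both of these regular groups. It follows that $[g^{p^i},u^{p^{k-1-i}}]$ is also nontrivial in $G$ and trivial in $G/Z$. Thus
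$$[g^{p^i},u^{p^{k-1-i}}]=\varepsilon I,$$
where $\varepsilon\ne1$ is a root of unity of $p$-power order.

So $g^{p^i}$ is conjugate to $\varepsilon g^{p^i}$. If $p\nmid r$, then $g^{rp^i}$ is conjugate to $\varepsilon^rg^{rp^i}$ with $\varepsilon^r\neq1$, and therefore has trace zero. We conclude that
$$\operatorname{tr}(g^j)=0\qquad(0<j<q).$$

Every eigenvalue of $g$ is a $q$-th root of $\lambda(g)$. The multiplicity of any such root $\alpha$ is
$$\frac1q\sum_{j=0}^{q-1}\alpha^{-j}\operatorname{tr}(g^j)=\frac nq.\qquad\square$$

This already gives submultiplicativity. If $G=\langle x,y\rangle$, then one of $x,y$ lies outside $M$. Hence $\sigma(x)\sigma(y)$ consists of all the $q$-th roots of $\lambda(x)\lambda(y)=\lambda(xy)$, and so contains $\sigma(xy)$.

To control multiplicities we use two classical theorems. We state them for the group $\mu_q$ of $q$-th roots of unity.

**Erdős–Ginzburg–Ziv [EGZ].** Every sequence of $2q-1$ elements of $\mu_q$ has a subsequence of length $q$ with product $1$.

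**M. Hall [Ha].** If $c_1,\dots,c_q\in\mu_q$ have product $1$, then there are two enumerations $a_1,\dots,a_q$ and $b_1,\dots,b_q$ of $\mu_q$ such that $a_ib_ic_i=1$ for all $i$.

**Proposition 2.2.** *If $A,B\in GL_n(\mathbb C)$ generate a regular $p$-group $G$, then $(A,B)$ is matched.*

*Proof.* Direct sums of matched pairs are matched, and quotients of $G$ are regular. So we may assume that $G$ is irreducible and $n>1$. Take $q,\lambda,M$ from Proposition 2.1, and put $m=n/q$ and $C=(AB)^{-1}$.

We must arrange the eigenvalues of $A,B,C$ in $n$ triples, each with product $1$. Both this goal and the relation $ABC=I$ are invariant under cyclic permutation of $A,B,C$. Any two of the three matrices generate $G$, so at most one lies in $M$. We may therefore assume that $A,B\notin M$.

Choose $\alpha,\beta$ with $\alpha^q=\lambda(A)$ and $\beta^q=\lambda(B)$. Put
$$A_0=\alpha^{-1}A,\qquad B_0=\beta^{-1}B,\qquad C_0=\alpha\beta C.$$
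It suffices to treat these three matrices. By Proposition 2.1, every element of $\mu_q$ has multiplicity $m$ as an eigenvalue of $A_0$ and of $B_0$. Also $C_0^q=\lambda(ABC)I=I$. Finally $\det A_0=\det B_0\in\{\pm1\}$, so $\det C_0=1$.

The eigenvalues of $C_0$ thus form a sequence of $mq$ elements of $\mu_q$ with product $1$. Apply the Erdős–Ginzburg–Ziv theorem $m-1$ times, each time removing a block of length $q$ with product $1$. The remaining block also has product $1$.

Now apply Hall's theorem to each of the $m$ blocks. The resulting triples use every element of $\mu_q$ exactly $m$ times in the first position and exactly $m$ times in the second. This is the required arrangement. $\square$

## 3. The converse, and the proof of Theorem A

The necessity of regularity is stated in [GKOR, Theorem 3.3]. The proof there invokes the direct product assertion refuted in Section 4, so we give an independent proof of a stronger statement. The analysis of a minimal irregular group is standard; compare Mann [M].

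**Proposition 3.1.** *Let $G$ be an irregular $p$-group. Then there are $x,y\in G$ and an irreducible representation $\rho$ of $\langle x,y\rangle$ such that*
$$\sigma(\rho(xy))\cap\sigma(\rho(x))\,\sigma(\rho(y))=\varnothing.$$

*Proof.* Elements and representations can be lifted from a section. So we may assume that every proper section of $G$ is regular. Choose $x,y$ with
$$d=(x^py^p)^{-1}(xy)^p\notin\mho_1(\langle x,y\rangle').$$
By minimality $G=\langle x,y\rangle$. The quotient $G/\mho_1(G')$ is then still irregular, so $\mho_1(G')=1$.

We claim that all $p$-th powers are central. Let $g,h\in G$ and $c=[g,h]$. Since $G$ is not cyclic and $c$ lies in the Frattini subgroup, $\langle g,c\rangle$ is a proper subgroup, and hence is regular. As $\mho_1(G')=1$, we obtain
$$h^{-1}g^ph=(gc)^p=g^pc^p=g^p.$$

Since $d\ne1$, there is an irreducible representation $\rho$ with $\rho(d)\ne I$. By Schur's lemma,
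$$\rho(x)^p=\alpha I,\qquad\rho(y)^p=\beta I,\qquad\rho(xy)^p=\gamma I,$$
and $\gamma\ne\alpha\beta$. Every element of $\sigma(\rho(x))\sigma(\rho(y))$ has $p$-th power $\alpha\beta$, whereas every element of $\sigma(\rho(xy))$ has $p$-th power $\gamma$. $\square$

**Proof of Theorem A.** The implication (3)⇒(1) is immediate.

(1)⇒(2). Property $(s)$ is preserved by direct sums of representations, so the regular representation of $G$ has $(s)$. In a faithful representation, an element has $p$-power order exactly when all its eigenvalues do. Thus, for every prime $p$, the $p$-elements of $G$ are closed under multiplication. Hence $G$ is nilpotent. Its Sylow subgroups are regular by Proposition 3.1.

(2)⇒(3). We may assume that $\rho$ is irreducible. The group $H$ is the direct product of its Sylow subgroups, which are regular. So $\rho$ is a tensor product of representations of regular $p$-groups, for various $p$. Proposition 2.2 applies to each factor. If $(A,B)$ and $(A',B')$ are matched, then so is $(A\otimes A',B\otimes B')$. This proves (3). $\square$

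## 4. Proof of Theorem B, and a correction

The group $W$ has cyclic derived subgroup and $p$ is odd, so $W$ is regular [Hu, III.10.2]. By Theorem A it has $(\hat s)$.

Let $P$ be the direct product of $p$ copies of $W$. Its irreducible representations are tensor products of irreducible representations of $W$. Since $\sigma(A\otimes B)=\sigma(A)\sigma(B)$, the group $P$ has $(\tilde s)$. By Theorem A, it remains only to show that $P$ is irregular.

Modulo $p^p$, the powers of $1+p$ are exactly the residues congruent to $1$ modulo $p$. So for $0\le i<p$ we can choose $b_i\in\langle b\rangle$ with $b_i^{-1}ab_i=a^{1+ip}$. In $P$, put
$$x=(b_0,\dots,b_{p-1}),\qquad y=(a,\dots,a).$$
Then $\langle x,y\rangle=N\rtimes\langle x\rangle$, where $N$ is the abelian group generated by the $\langle x\rangle$-conjugates of $y$. Letting $x$ act as $1+t$, we have
$$N\cong\mathbb Z[t]/\mathfrak a,\qquad \mathfrak a=\{f: f(ip)\equiv0 \pmod{p^p}\ \text{ for }0\le i<p\}.$$

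If $f=\sum f_jt^j\in\mathfrak a$, then
$$\sum_{j=0}^{p-1}(f_jp^j)\,i^j\equiv0\pmod{p^p}\qquad(0\le i<p).$$
The Vandermonde matrix $(i^j)_{0\le i,j<p}$ has determinant prime to $p$. Hence $p^p\mid f_jp^j$, and so $p\mid f_j$, for all $j<p$. Thus $\mathfrak a\subseteq(p,t^p)$.

Consequently $\langle x,y\rangle$ maps onto
$$\big(\mathbb F_p[t]/(t^p)\big)\rtimes\langle1+t\rangle\cong C_p\wr C_p.$$
So $P$ is irregular. $\square$

**The error in [GKOR].** Corollary 2.5 of that paper asserts that $(\hat s)$ is preserved by direct products. It is deduced from lemmas on tensor products. Those lemmas handle the irreducible representations of $G_1\times G_2$, but not those of its subgroups. They prove the assertion for $(\tilde s)$, and Theorem B shows that it fails for $(\hat s)$.

The group $W$ also refutes the following statements of [GKOR]:

- the V-regularity assertion in Theorem 3.3;
- Proposition 3.6;
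- the implication (1)⇒(2) of Theorem 6.7;
- the "only if" part of Corollary 6.8.

All the sufficient conditions for $(\hat s)$ quoted in Section 1 are correct, being special cases of Theorem A. Theorem A also gives the correct spectral description of V-regularity, with no metabelian hypothesis: *a $p$-group is V-regular if and only if all its finite direct powers have $(\hat s)$.*

**A direct check for $p=3$.** Here $W$ has order $3^5$; compare Wielandt's example [Hu, III.10.3(c)]. Its proper sections have class at most $2$, and for these [GKOR] and Theorem A agree. So only the faithful irreducible representations of $W$ are at issue.

In such a representation, $a$ acts as $\operatorname{diag}(\zeta^{4^r})_{0\le r<9}$ for a primitive $27$th root of unity $\zeta$, and $b$ acts as a $9$-cycle. The subgroup $\Phi=\langle a^3,b^3\rangle$ is abelian. Multiplying the entries along the cycles of the monomial matrix shows that every $a^ib^j\notin\Phi$ has characteristic polynomial $t^9-\zeta^{9i}$. Also $(a^ib^j)^9=a^{9i}$ for all $i,j$, so taking ninth powers is a homomorphism into the scalars.

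Submultiplicativity follows for any pair not contained in $\Phi$, and pairs in $\Phi$ commute.

## 5. Proof of Theorem C

**The case $p=2$.** Abelian groups have $(\hat s)$, and $(\hat s)$ implies $(\tilde s)$. Conversely, a nonabelian $2$-group has a quotient whose derived subgroup has order $2$. In that quotient all squares are central. Choose noncommuting $x,y$ in it, and an irreducible $\rho$ with $\rho([x,y])=-I$. Then
$$\rho(xy)^2=-\rho(x)^2\rho(y)^2,$$
and all three squares are scalar. So $(s)$ fails for $\rho$.

**The case of odd $p$.** Let $L$ be a $\mathbb Z_p$-Lie algebra, free of finite rank, with $[L,L]\subseteq pL$. The Campbell–Hausdorff formula turns $L$ into a uniform pro-$p$ group $U=\exp L$. We use two results from the orbit method of Kirillov and Howe, in the form proved for $p\ge3$ by Boyarchenko and Sabitova [BS, §2.3].

**(O1)** For $u,v\in L$ we have $\log(\exp u\exp v)=u'+v'$, where $\exp u'$ and $\exp v'$ are conjugate in $U$ to $\exp u$ and $\exp v$ respectively.

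**(O2)** For every continuous irreducible representation $\rho$ of $U$ there is a finite $U$-orbit $\mathcal O$ of continuous characters $(L,+)\to\mathbb C^\times$ such that
$$\operatorname{tr}\rho(\exp u)=|\mathcal O|^{-1/2}\sum_{f\in\mathcal O}f(u)\qquad(u\in L).$$

Apply (O2) to $ju$ for all $j\in\mathbb Z$. Since distinct characters of $\mathbb Z$ are linearly independent, we get
$$\sigma(\rho(\exp u))=\{f(u):f\in\mathcal O\}.$$
By (O1), every eigenvalue of $\rho(\exp u\exp v)$ therefore has the form $f(u')f(v')$, which lies in $\sigma(\rho(\exp u))\,\sigma(\rho(\exp v))$. Hence $U/N$ has $(\tilde s)$ for every open normal subgroup $N$ of $U$.

Now let $Q$ be a finite $p$-group of class $c$ with $d$ generators. We realize $Q$ as a section of some $U/N$ by a standard rescaling. Let $\Lambda=\bigoplus_{i=1}^c\Lambda_i$ be the free nilpotent $\mathbb Z_p$-Lie algebra of class $c$ on $X_1,\dots,X_d$. Put
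$$L=\bigoplus_{i=1}^c p^{1-i}\Lambda_i\subseteq\Lambda\otimes\mathbb Q_p .$$
Then $[L,L]\subseteq pL$.

Let $\Gamma$ be the free nilpotent pro-$p$ group of class $c$ on $d$ generators. Map it to $U=\exp L$ by sending the generators to the elements $\exp X_j$. The $i$-th lower central factor of $\Gamma$ is $\Lambda_i$, and on it this map induces the inclusion $\Lambda_i\subseteq p^{1-i}\Lambda_i$. So $\Gamma$ embeds as a closed subgroup of $U$.

The kernel of a continuous surjection $\Gamma\to Q$ contains $\Gamma\cap N$ for some open normal subgroup $N$ of $U$. Thus $Q$ is a section of $U/N$. $\square$

## 6. Proof of Theorem D

Let $p$ be odd, let $F$ be the free group on $x,y$, and write $\gamma_i=\gamma_i(F)$ for its lower central series. The Hall–Petrescu formula [Hu, III.9.4] gives
$$(xy)^p=x^py^p\,w\,e,\qquad w\in\mho_1(F'),\quad e\in\gamma_p.\tag{1}$$

We use the following criterion.

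**(∗)** *If $V$ is a fully invariant subgroup of $p$-power index in $F$, and $e\in\mho_1(F')V$, then $F/V$ is V-regular.*

Indeed, $F/V$ then satisfies a law $(xy)^p=x^py^pw'(x,y)$ with $w'\in\mho_1(F')$, and so do its direct powers.

The monoid $\operatorname{End}(F)$ acts on $F/F'=\mathbb Z^2$, and hence on
$$S=\operatorname{Sym}^{p-2}(\mathbb F_p^2)\otimes\det .$$
This module is irreducible, as it is already irreducible for $SL_2(\mathbb F_p)$.

We shall find two copies of $S$ in a quotient of $F$. One contains $e$, and the other consists of $p$-th powers of elements of the derived group. We then identify the two copies. Diagonal identifications of this kind are familiar from Higman's examples of nondistributive lattices of varieties. The dimension count in Step 2 is in the spirit of Golod's construction.

### Step 1. A copy of $S$ in weight $p$

Put $B=F''\,\mho_1(F')\,\gamma_{p+1}$, a fully invariant subgroup. The group $F'/F''$ is the free $\mathbb Z[F/F']$-module on $[x,y]$. With $\xi=x-1$ and $\eta=y-1$, this gives
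$$F'/B\cong\mathbb F_p[\xi,\eta]/(\xi,\eta)^{p-1}.$$
The subgroup $\gamma_pB/B$ corresponds to the forms of degree $p-2$. An endomorphism of $F$ acts on $[x,y]$ modulo $\gamma_3$ by its determinant. Therefore
$$\gamma_pB/B\cong S\quad\text{as }\operatorname{End}(F)\text{-modules}.$$

The group $C_p\wr C_p$ is a quotient of $F/B$, and its standard generators satisfy $x^p=y^p=1\ne(xy)^p$. By (1), it follows that $e\notin B$.

### Step 2. A copy of $S$ in weight $3p-2$

Put $n=3p-2$.

**Lemma 6.1.** *For all sufficiently large $p$ there is a fully invariant subgroup $A_0\le F$, containing $e$ and $\gamma_{n+1}$, such that $T=\gamma_nA_0/A_0$ is free abelian and $T/pT\cong S$ as $\operatorname{End}(F)$-modules.*

*Proof.* Let $\mathfrak L=\bigoplus_{d=1}^n\mathfrak L_d$ be the free nilpotent Lie algebra of class $n$ over $\mathbb Q$ on $X,Y$. Map $F$ to the Campbell–Hausdorff group $\exp\mathfrak L$ by $x\mapsto\exp X$ and $y\mapsto\exp Y$. Since $e\in\gamma_p$, we can write
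$$\log e=\sum_{i+j\ge p}e_{ij}(X,Y),$$
where $e_{ij}$ has degree $i$ in $X$ and degree $j$ in $Y$.

Let $I$ be the linear span of all values $e_{ij}(u,v)$ with $u,v\in\mathfrak L$. It is stable under every endomorphism of $\mathfrak L$. Stability under scalings of the generators shows that $I$ is graded. Stability under $\exp(r\operatorname{ad}u)$ for all $r\in\mathbb Q$ shows, on taking the coefficient of $r$, that $I$ is an ideal.

*An upper bound for $\dim I_n$.* Polarizing $e_{ij}$ gives a degree-preserving linear map
$$\operatorname{Sym}^i\mathfrak L\otimes\operatorname{Sym}^j\mathfrak L\to\mathfrak L$$
whose image contains all values of $e_{ij}$. Put $\tau=4/9$. Only pairs with $i+j\ge p$ contribute to $I$, and $\dim\mathfrak L_d\le2^d$. Hence
$$
\begin{aligned}
2^p\tau^n\dim I_n
&\le\sum_{i,j,r\ge0}2^{i+j}\tau^r\dim(\operatorname{Sym}^i\mathfrak L\otimes\operatorname{Sym}^j\mathfrak L)_r\\
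&=\prod_{d=1}^n(1-2\tau^d)^{-2\dim\mathfrak L_d}
\ \le\ \prod_{d\ge1}(1-2\tau^d)^{-2^{d+1}}=:C.
\end{aligned}
$$
The last product converges because $2\tau<1$, and it does not depend on $p$. Thus
$$\dim I_n\le C\,(729/128)^p.\tag{2}$$

*A large multiplicity in $\mathfrak L_n$.* Consider the irreducible $GL_2(\mathbb Q)$-module
$$R=\operatorname{Sym}^{p-2}(\mathbb Q^2)\otimes{\det}^p,$$
of highest weight $(2p-2,p)$. Its multiplicity in $\mathfrak L_n$ is the dimension of the component of bidegree $(2p-2,p)$ minus that of bidegree $(2p-1,p-1)$. In each bidegree the two entries are coprime. By Witt's formula [MKS, Chapter 5] and Stirling's formula, the multiplicity is
$$\frac1n\binom np-\frac1n\binom n{p-1}=\frac{p-1}{n(2p-1)}\binom{3p-2}{p}=(27/4)^{p+o(p)}.\tag{3}$$

Since $27/4>729/128$, comparison of (2) and (3) shows that $R$ occurs in $\mathfrak L_n/I_n$ for all large $p$. By complete reducibility there is a submodule $J_n\supseteq I_n$ with $\mathfrak L_n/J_n\cong R$. By Zariski density, $J_n$ is stable under all of $M_2(\mathbb Q)$, and the isomorphism is $M_2(\mathbb Q)$-equivariant.

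*The subgroup $A_0$.* Endomorphisms of $\mathfrak L$ act on the central subspace $\mathfrak L_n$ through their linear parts. So $J=I+J_n$ is a fully invariant ideal, and $J\cap\mathfrak L_n=J_n$. Let $A_0$ be the kernel of $F\to\exp(\mathfrak L/J)$. It contains $e$ and $\gamma_{n+1}$. It is fully invariant because every endomorphism of $F$ induces a compatible endomorphism of $\mathfrak L$.

The group $T=\gamma_nA_0/A_0$ is an $M_2(\mathbb Z)$-stable lattice of full rank in $R$. The standard lattice
$$T_0=\operatorname{Sym}^{p-2}(\mathbb Z^2)\otimes{\det}^p$$
satisfies $T_0/pT_0\cong S$, because $\det^p\equiv\det\pmod p$.

Localize both lattices at $p$, and rescale $T$ so that $T\subseteq T_0$ and $T\not\subseteq pT_0$. Since $S$ is irreducible, $T+pT_0=T_0$. By Nakayama's lemma the localized lattices are equal. Hence $T/pT\cong S$. $\square$

### Step 3. Identifying the two copies

Put
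$$A=A_0\,\mho_2(\gamma_n),\qquad K=F/(A\cap B)\ \le\ F/A\times F/B .$$
Let $D$ and $E$ be the images in $K$ of $\mho_1(\gamma_n)$ and $A\cap\gamma_p$ respectively. Both are stable under $\operatorname{End}(F)$.

Since $\gamma_n\le B$, the group $D$ lies in the first factor $F/A$. It is central there, and
$$D\cong pT/p^2T\cong S.$$
The group $E$ lies in the second factor $F/B$, where it is a submodule of the central subgroup $\gamma_pB/B\cong S$. It contains the image of $e$, which is nontrivial by Step 1. So $E\cong S$.

Thus $DE=D\times E$ is a finite central $p$-subgroup of $K$. Choose an $\operatorname{End}(F)$-isomorphism $\theta:E\to D$, and put
$$\Delta=\{u^{-1}\theta(u):u\in E\}.$$
This subgroup is stable under $\operatorname{End}(F)$, and $\Delta\cap E=1$.

The group $K$ is finitely generated and nilpotent, hence residually finite. So $DE$ embeds in a finite quotient of $K$. Projecting onto the Sylow $p$-subgroup, we may take this quotient to be a $p$-group. Hence $DE\cap\mho_m(K)=1$ for some $m\ge2$. Regard $DE$ as a subgroup of the finite $p$-group $\bar K=K/\mho_m(K)$, and define
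$$G_1=\bar K/E,\qquad G_2=\bar K/\Delta .$$

Both groups are quotients of $F$ by fully invariant subgroups. In $G_1$ the element $e$ is trivial. In $G_2$ it lies in the image of $D$, and therefore in the image of $\mho_1(F')$. By (∗), both groups are V-regular.

Since $E\cap\Delta=1$, the group $\bar K$ embeds in $G_1\times G_2$. But $K$ maps onto $F/B$, and hence onto $C_p\wr C_p$. The latter has exponent $p^2$, so it is also a quotient of $\bar K$. Therefore $G_1\times G_2$ is irregular, and by Theorem A it does not have $(\hat s)$. $\square$

We have not determined the smallest prime for which the conclusion of Theorem D holds. Nor have we classified the groups of odd order with $(\tilde s)$.
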